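\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nl}{\nu_{\mathrm{loc}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{tho}{Theorem}[section]
\newtheorem{cor}[tho]{Corollary}
\newtheorem{lemme}[tho]{Lemma}
\newtheorem{prop}[tho]{Proposition}
\theoremstyle{remark}
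\newtheorem{rmk}[tho]{Remark}

\title{Solubility of general conics with polynomial coefficients\\ in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We count the points $\bm x\in\PP^n(\Q)$ of bounded height for which the conic $\sum_{i,j}F_{ij}(\bm x)y_iy_j=0$ has a rational point. When the non-zero forms $F_{ij}$ are sufficiently independent, we prove the asymptotic formula conjectured by Loughran, Rome and Sofos. The conics need not be diagonal, and the forms need not have the same degree. In particular, the conjecture holds for a general hypersurface of bidegree $(d,2)$ in $\PP^n\times\PP^2$ once $n\ge 3d2^d+5$. It holds for every smooth diagonal one once $n\ge 3d2^{d-1}+2$, which is about half the number of variables previously needed. The proof combines a mean square form of the circle method with an asymptotic count of isotropic ternary forms in lopsided boxes and arithmetic progressions.

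\tableofcontents

\section*{Notation}
\begin{itemize}
\item The letter $p$ denotes a prime and $v$ a place of $\Q$. We write $(\cdot,\cdot)_v$ for the Hilbert symbol and $\Ad$ for the ad\`eles. Integrals over $\Q_v^k$ use the usual Haar measure, for which $\Z_p^k$ has volume $1$.
\item We put $\TT=\R/\Z$ and $\ee(x)=e^{2\pi ix}$. The sup norm is $|\cdot|$, and $\|\cdot\|$ is the distance to $\Z$.
\item The functions $\mu,\tau,\omega,\varphi$ have their usual meaning. For $m\neq0$, $\pw(m)=\prod_{p^2\mid m}p^{v_p(m)}$ is the powerful part of $m$.
\item For a symmetric $3\times3$ matrix $Q$ over $\Q_v$, we put $\vartheta_v(Q)=1$ if $\bm y^{\mathsf T}Q\bm y$ has a non-trivial zero over $\Q_v$, and $\vartheta_v(Q)=0$ otherwise.
\item We write $N=n+1$. Implied constants may depend on the forms, on their degrees and on $\varepsilon$. The value of $\delta>0$ may change from line to line.
\end{itemize}

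\section{Introduction}

\paragraph{Motivation and first definitions.}
Let $\bm F=(F_{ij})$ be a symmetric $3\times3$ matrix of forms in $\Z[X_0,\dots,X_n]$. We are interested in the conics
\[
\mathcal C_{\bm x}:\quad \sum_{1\le i,j\le3}F_{ij}(\bm x)y_iy_j=0
\]
and in the counting function
\[
\mathcal N(\bm F,B)=\#\{\bm x\in\PP^n(\Q): H(\bm x)\le B,\ \mathcal C_{\bm x}(\Q)\ne\emptyset\}.
\]
Here $H(\bm x)=|\bm x|^{n+1}$ for coprime integer coordinates. If a diagonal entry of $\bm F$ is zero, every conic has a rational point, so we exclude this case.

Let $E$ be the set of pairs $ij$ with $i<j$ and $F_{ij}\ne0$. Let $V$ be the space of symmetric matrices $Q$ with $Q_{ij}=0$ whenever $i<j$ and $ij\notin E$. Its dimension is $R=3+\#E$. Put $E_j=\{i:ij\in E\}$, and let $t_j(Q)$ be the principal minor of $Q$ with indices $E_j\cup\{j\}$. After permuting the $y_i$, there are four possibilities.
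\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $E$ & $t_1,\ t_2,\ t_3$ & $T$ & $h_v(\bm t)$\\
\hline
I & $\emptyset$ & $Q_{11},\ Q_{22},\ Q_{33}$ & $\{1,2,3\}$ & $(-t_1t_3,-t_2t_3)_v$\\
II & $\{12\}$ & $Q_{11},\ Q_{11}Q_{22}-Q_{12}^2,\ Q_{33}$ & $\{2,3\}$ & $(-t_2,-t_1t_3)_v$\\
III & $\{13,23\}$ & $Q_{11},\ Q_{22},\ \det Q$ & $\{3\}$ & $(-t_1t_3,-t_2t_3)_v$\\
IV & $\{12,13,23\}$ & $Q_{11},\ Q_{11}Q_{22}-Q_{12}^2,\ \det Q$ & $\{3\}$ & $(-t_2,-t_1t_3)_v$\\
\hline
\end{tabular}
\end{center}
The $t_i$ are distinct irreducible polynomials, and $\det Q=\prod_{i\in T}t_i$. If $t_1t_2t_3\ne0$, diagonalising $Q$ shows that $\vartheta_v(Q)=1$ exactly when $h_v(\bm t)=1$. For $i\ne j$ we write $i\sim j$ if $t_j$ enters this condition at the primes dividing $t_i$. Thus all pairs are related in types I and III, and only $1\sim2$ and $2\sim3$ in types II and IV.

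Let $d_1,d_2,d_3$ be positive integers of the same parity. We assume throughout that
\begin{equation}\label{degrees}
\deg F_{ij}=d_{ij}:=\frac{d_i+d_j}2,\qquad\text{and}\qquad d_i\le d_j\ \text{ for all } ij\in E.
\end{equation}
The first condition makes $\mathcal C_{\bm x}$ depend, up to isomorphism, only on the projective point $\bm x$. The second can be arranged by a permutation, except in type III with unequal degrees. We put
\[
\cD=\sum_id_i+\sum_{ij\in E}d_{ij},\qquad e_j=d_j+\sum_{i\in E_j}d_i,\qquad \Delta=\frac{\#T}2,\qquad \lambda_p=\Big(1-\frac1p\Big)^{-\Delta},
\]
so that $t_j(\bm F)$ has degree $e_j$. Following Birch \cite{Birch}, let $\sigma$ be the dimension of the locus in $\C^{n+1}$ where the Jacobian matrix of the $R$ non-zero forms $F_{ij}$, $i\le j$, has rank less than $R$. We take $\sigma=-\infty$ if this locus is empty.

\paragraph{The conjecture and earlier work.}
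Serre \cite{Serre} bounded counting functions of this kind by the large sieve. Loughran and Smeets \cite{LS} conjectured their order of magnitude, and Loughran, Rome and Sofos \cite[Conj.~3.8]{LRS} conjectured the leading constant.

For the family of all diagonal conics, the lower bounds of Hooley \cite{Hoo93} and Guo \cite{Guo} became an asymptotic formula in \cite{LRS}. For the family of all conics, Hooley \cite{Hoo07} proved the lower bound. Gamburd, Ghosh, Sarnak and Whang \cite{GGSW} recently obtained the asymptotic formula, using homogeneous dynamics and the Siegel mass formula. In both families the coefficients are linear.

The closest result to ours is due to Da Silva \cite[Th.~1.7]{DS}. It treats type I with $d_1=d_2=d_3=d$, under the condition
\begin{equation}\label{dasilva}
n+1-\sigma>12(d-1)2^{d-1}
\end{equation}
and two further geometric assumptions. It rests on a transfer theorem of Destagnol, Lyczak and Sofos \cite{DLS}. The current version of that theorem uses the work of Rydin Myerson \cite{RM}, and covers non-singular systems of $R$ forms in more than $R(d2^d+1)$ variables. For diagonal conics this is the range $n+1>3d2^d+3$.

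In the same range, Sofos \cite{Sofos} solved Serre's problem for sums of symbols $\sum_i(f_i,g_i)$ whose entries form a non-singular system, with an error term saving a power of the logarithm. The symbols in the table are not of that kind, since their entries involve products and minors of the $F_{ij}$.

\paragraph{Main result.}
Define
\[
c_\infty=\int_{[-1,1]^{n+1}}\vartheta_\infty(\bm F(\bm x))\,\mathrm d\bm x,\qquad c_p=\int_{\Z_p^{n+1}}\vartheta_p(\bm F(\bm x))\,\mathrm d\bm x .
\]

\begin{tho}\label{main}
Let $\bm F$ be of any of the four types, with degrees as in \eqref{degrees}, and let $d=\max d_i$. Assume one of the following:
\begin{enumerate}
\item[(i)] the $d_i$ are all equal and $n+1-\sigma>Rd2^{d-1}$;
\item[(ii)] the $d_i$ are not all equal and $n+1-\sigma>(\cD+2)^22^{d-4}$.
\end{enumerate}
Then, as $B\to+\infty$,
\[
\mathcal N(\bm F,B)=(c(\bm F)+o(1))\frac{B}{(\log B)^{\Delta}},\qquad
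c(\bm F)=\frac{c_\infty}{\zeta(n+1)}\prod_{i\in T}\Big(\frac{n+1}{\pi e_i}\Big)^{1/2}\prod_p\lambda_pc_p .
\]
The Euler product converges absolutely, and $c(\bm F)>0$ as soon as one smooth conic of the family has a rational point. The exponent and the constant are those of \cite[Conj.~3.8]{LRS}.
\end{tho}

For diagonal conics, (i) reads $n+1-\sigma>3d2^{d-1}$. This follows from \eqref{dasilva}, so Theorem~\ref{main} contains \cite[Th.~1.7]{DS}. For three general cubic forms, the number of variables required is $99$ in \cite{DS}, $76$ in the range of \cite{DLS}, and $39$ here. We know of no earlier asymptotic formula in types II--IV with non-linear coefficients.

For any type and any degrees, a Zariski general $\bm F$ has $\sigma\le R-1$. Indeed, the Jacobian matrix at a point $\bm x\ne\bm0$ can be prescribed freely, and matrices of rank less than $R$ have codimension $N-R+1$. The theorem therefore applies to the general conic bundle of each shape once $n$ is large. For equal degrees, $\sigma\le R-1$ holds for every non-singular system, that is, whenever the Jacobian matrix has rank $R$ at each non-zero common zero \cite[Lemma~3.1]{BHB}.

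\begin{cor}
Let $Y\subset\PP^n\times\PP^2$ be a hypersurface of bidegree $(d,2)$ over $\Q$. The Loughran--Rome--Sofos conjecture holds for $Y\to\PP^n$ in the following cases:
\begin{enumerate}
\item[(a)] $n\ge3d2^d+5$ and the six coefficients form a non-singular system, as they do for general $Y$;
\item[(b)] $n\ge3d2^{d-1}+2$ and $Y$ is smooth and diagonal.
\end{enumerate}
\end{cor}

In case (b) the system is automatically non-singular. A relation $\sum_i\beta_i\nabla F_{ii}(\bm x)=\bm0$ at a common zero would give a singular point of $Y$ with $y_i^2=\beta_i$.

\begin{rmk}
One would like smoothness of $Y$ to suffice for non-diagonal conics too, when $n$ is large in terms of $d$. We do not prove this. Already for $d=1$ it would include the count of soluble members of a general net of conics, which lacks the symmetries used below. Our bound on $n$ is still exponential in $d$, and our method gives no explicit error term.
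\end{rmk}

\noindent\textbf{Outline of the proof:}
Section~\ref{sec2} identifies the conjectured constant, and Section~\ref{sec3} collects local computations and a sieve inequality.

Sections~\ref{sec4} and~\ref{sec5} count isotropic forms in lopsided boxes and arithmetic progressions (Theorem~\ref{equi}). As in \cite{GGSW}, we exploit the invariance of isotropy under changes of variables, but we need only unipotent ones. We show that every limiting distribution is invariant under an adelic unipotent group. The mechanism is the one behind Hooley's theorem on roots of congruences \cite{Hoo64,KS}, combined with an average over primes in the manner of K\'atai \cite{Katai}. This reduces the count to a sum over $(t_1,t_2,t_3)$, which we evaluate by the character sum method of \cite{HB,FI,LRS}.

Section~\ref{sec6} transfers the count to polynomial coefficients. Destagnol and Sofos \cite{DeS} halved the number of variables for prime values of one polynomial by Cauchy's inequality, using strong error terms in arithmetic progressions. Here the sieve inequality takes the place of such error terms. The mean square estimate that we need comes from Rydin Myerson's repulsion principle \cite{RM}, applied to shifts with prime denominator.

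\section{Prediction for the constant}\label{sec2}

Under the hypotheses of Theorem~\ref{main}, either $\bm F$ is a surjective linear map to $V$, or $N-\sigma\ge R+2$.

\begin{lemme}\label{flat}
Over $\C$, the morphism $\bm F:\mathbb A^N\to V$ is flat with integral fibres. Hence the inverse image of an integral subvariety $Z$ is integral, and a non-square in $\C(Z)$ remains a non-square on $\bm F^{-1}(Z)$.
\end{lemme}
\begin{proof}
The linear case is clear. Otherwise, every component of $\bm F^{-1}(0)$ has dimension at least $N-R\ge\sigma+2$. So this scheme is a complete intersection which is regular in codimension one. It is therefore normal, and it is integral because a cone is connected.

The $F_{ij}$ thus form a homogeneous regular sequence, which gives flatness. For every $Q\in V(\C)$, the ring $\C[\bm X]/(\bm F-Q)$, filtered by degree, has associated graded ring $\C[\bm X]/(\bm F)$. It is therefore a domain.
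\end{proof}

Let $\alpha\in\Br\Q(\PP^n)$ be the class of the generic conic. The conjectured exponent is $\sum_D(1-\delta_D)$, where $D$ runs over the prime divisors of $\PP^n$. By \cite[\S2.4]{LRS}, $\delta_D=1/2$ if the residue $\partial_D\alpha$ is non-zero, and $\delta_D=1$ otherwise. The conjectured constant is
\begin{equation}\label{clrs}
c_{\mathrm{LRS}}=\frac{\#(\Br_{\mathrm{sub}}/\Br\Q)\cdot\tau_{\mathrm{sol}}}{n+1}\prod_D\frac1{\Gamma(\delta_D)}\Big(\frac{n+1}{\deg D}\Big)^{1-\delta_D}.
\end{equation}
Here $\Br_{\mathrm{sub}}$ consists of the classes $\beta$ with $\partial_D\beta\in\{0,\partial_D\alpha\}$ for all $D$. The number $\tau_{\mathrm{sol}}$ is the Tamagawa volume of the adelic points with soluble fibre that are orthogonal to $\Br_{\mathrm{sub}}$.

\begin{prop}\label{constant}
The conjectured exponent is $\Delta$, and $c_{\mathrm{LRS}}=c(\bm F)$.
\end{prop}
\begin{proof}
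By Lemma~\ref{flat}, the divisors $D_i=\{t_i(\bm F)=0\}$, $i\in T$, are distinct and geometrically integral, of degrees $e_i$. The conics are smooth away from them. Along $D_i$ the discriminant vanishes to order one, and the residue of $\alpha$ is the class of $-\prod_{j\sim i}t_j(\bm F)$.

The function $-\prod_{j\sim i}t_j$ is not a square on $\{t_i=0\}\subset V_\C$. In types I and II it vanishes to order one along $t_j=0$, for another $j\in T$. In types III and IV, the hypersurface $\det Q=0$ is rational with the entries other than $Q_{33}$ as coordinates, and the function is $-Q_{11}Q_{22}$ or $Q_{12}^2-Q_{11}Q_{22}$. By Lemma~\ref{flat}, $\delta_{D_i}=1/2$. This gives the exponent.

Let $\beta\in\Br_{\mathrm{sub}}$, and let $i,j\in T$ be distinct. By Lemma~\ref{flat}, $D_i\cap D_j$ is integral and lies on no third $D_k$. Both $\partial_{D_i}\alpha$ and $\partial_{D_j}\alpha$ ramify along it. The second residues of $\beta$ at a point of codimension two sum to zero \cite[\S1]{Kato}. Hence $\beta$ ramifies along all the $D_i$ or along none. By purity, $\Br_{\mathrm{sub}}/\Br\Q=\{0,\alpha\}$.

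The class $\alpha$ vanishes at every local point with soluble smooth fibre, so orthogonality is automatic. As the $D_i$ are geometrically integral, the convergence factor at $p$ is $(1-1/p)^{1-\Delta}$. As in \cite[\S4]{LRS} and \cite[\S2]{DS}, this gives
\[
\tau_{\mathrm{sol}}=\frac{n+1}2\,c_\infty\prod_p\Big(1-\frac1p\Big)^{1-\Delta}\frac{1-p^{-n-1}}{1-p^{-1}}\,c_p .
\]
Substituting in \eqref{clrs} gives $c(\bm F)$.
\end{proof}

\begin{rmk}
In type I with equal degrees, $c(\bm F)$ contains the factor $(n+1)^{3/2}$. The exponent $1/2$ in \cite[(2.2)]{DS} appears to be a misprint, since the factors listed in its proof multiply to our value.
\end{rmk}

\section{Local densities and the large sieve}\label{sec3}

\paragraph{Unipotent orbits.}
Let $U$ be the group of upper unitriangular matrices $u$ with $u_{ij}=0$ whenever $i<j$ and $ij\notin E$. It acts on $V$ by $Q\cdot u=u^{\mathsf T}Qu$, and it preserves the $t_j$.

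Let $G_j$ be the principal submatrix of $Q$ with indices $E_j$, and put $\bm q_j=(Q_{ij})_{i\in E_j}$. Then
\begin{equation}\label{column}
t_j=Q_{jj}\det G_j-\bm q_j^{\mathsf T}\adj(G_j)\bm q_j,\qquad \det G_j\mid t_1\cdots t_{j-1}.
\end{equation}
An element of $U$ whose off-diagonal entries $\bm w$ all lie in column $j$ translates $\bm q_j$ by $G_j\bm w$.

On $V^\circ=\{t_1t_2t_3\ne0\}$, every $Q$ is uniquely $\Lambda\cdot u$ with $\Lambda$ diagonal and $u=u(Q)\in U$. Thus $(\bm t,u)$ are coordinates on $V^\circ$, and
\begin{equation}\label{jac}
\mathrm dQ=\mathrm d\bm t\,\mathrm du .
\end{equation}
Indeed, in column $j$ the substitution $\bm q_j=G_j\bm w$ has Jacobian $|\det G_j|$, and passing from $Q_{jj}$ to $t_j$ contributes its inverse.

For $t_1t_2t_3\ne0$, let $\rho(\bm t)$ be the number of $U(\Z)$-orbits in $V(\Z)$ with invariants $\bm t$. Define $\rho_p(\bm t)$ in the same way over $\Z_p$. Strong approximation for $U$ gives $\rho=\prod_p\rho_p$. By \eqref{jac},
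\begin{equation}\label{push}
\int_{V(\Z_p)}g(\bm t(Q))\,\mathrm dQ=\int_{\Z_p^3}g(\bm t)\rho_p(\bm t)\,\mathrm d\bm t
\end{equation}
for bounded measurable $g$. Acting by diagonal matrices shows that $\rho_p(\bm t)$ is unchanged when the $t_i$ are multiplied by squares of units.

Put $\theta_i=1/2$ for $i\in T$ and $\theta_i=1$ otherwise, so that $\theta_1+\theta_2+\theta_3=3-\Delta$.

\begin{lemme}\label{local}
Let $p$ be odd. If $p\nmid t_1t_2t_3$, then $\rho_p(\bm t)=h_p(\bm t)=1$. If $v_p(t_1t_2t_3)=1$ and $p\mid t_i$, then
\begin{equation}\label{weight}
h_p(\bm t)=\Big(\frac{-\prod_{j\sim i}t_j}p\Big),\qquad \rho_p(\bm t)\,\frac{1+h_p(\bm t)}2=\theta_i(1+h_p(\bm t)).
\end{equation}
Moreover,
\begin{equation}\label{dens}
\vol\{Q\in V(\Z_p):p^2\mid t_1t_2t_3\}\ll p^{-2},\qquad \int_{V(\Z_p)}\vartheta_p=1-\frac\Delta p+O(p^{-2}).
\end{equation}
\end{lemme}
\begin{proof}
The values of $h_p$ are read off from the table. If $p\nmid\prod_{i\notin T}t_i$, every $G_j$ is invertible over $\Z_p$, so $\rho_p=1$.

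Suppose instead that $v_p(t_1t_2t_3)=1$ and $p\mid t_i$ with $i\notin T$. By \eqref{column}, the orbits correspond to the solutions of one congruence modulo $p$:
\begin{itemize}
\item $Q_{12}^2\equiv-t_2$, in types II and IV with $i=1$;
\item $t_2Q_{13}^2\equiv-t_3$ or $t_1Q_{23}^2\equiv-t_3$, in type III with $i=1$ or $i=2$;
\item $t_1Q_{23}^2\equiv-t_3$, in type IV with $i=2$, after reducing to $Q_{12}=Q_{13}=0$.
\end{itemize}
In each case $\rho_p=1+h_p$, which proves \eqref{weight}.

The first part of \eqref{dens} follows from Hensel's lemma, since $t_1t_2t_3$ is a square-free polynomial. Then \eqref{push} and \eqref{weight} give
\[
\int_{V(\Z_p)}\vartheta_p=\Big(1-\frac1p\Big)^3\Big(1+\frac{\theta_1+\theta_2+\theta_3}p\Big)+O(p^{-2}).\qedhere
\]
\end{proof}

In particular the products $\Pi_z=\prod_{p>z}\lambda_p\int_{V(\Z_p)}\vartheta_p$ converge absolutely, are positive, and tend to $1$ as $z\to\infty$.

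\paragraph{The sieve.}
Let $\cS$ be the set of non-degenerate isotropic forms in $V(\Q)$. We identify $V(\Z)$ with $\Z^R$ and write $\widehat f(\bm\alpha)=\sum_Qf(Q)\ee(\bm\alpha\cdot Q)$. Put $\lambda_W=\prod_{p\mid W}\lambda_p$. The next lemma uses Montgomery's inequality \cite{Mon} at shifted points, as Bombieri and Davenport do in \cite{BD}.

\begin{lemme}\label{sieve}
Let $W\ge1$ and let $P$ be large. Let $\cE\subset\TT^R$ be measurable. Suppose that each point of $\cE$ is within $P^{-3/4}$ of a fraction $\bm a/q$, where $q\le P^{1/10}$ and all prime factors of $q$ divide $W$. If $f$ has finite support in $\cS\cap V(\Z)$, then
\[
\int_\cE|\widehat f(\bm\alpha)|^2\,\mathrm d\bm\alpha\ll\frac{\lambda_W}{(\log P)^\Delta}\sum_Q|f(Q)|^2,
\]
with an absolute implied constant.
\end{lemme}
\begin{proof}
For odd $p$, the anisotropic $Q\in V(\Z_p)$ with $v_p(\det Q)=1$ form a union of classes modulo $p^2$. Their density $w_p<1$ is $\Delta/p+O(p^{-2})$ by \eqref{dens}. Put $w_2=0$. Since $f$ vanishes on these classes, orthogonality and Cauchy's inequality give
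\[
\sum_{\bm b\bmod p^2}|\widehat f(\bm\alpha+\bm b/p^2)|^2\ge(1-w_p)^{-1}|\widehat f(\bm\alpha)|^2 .
\]
Subtract the term $\bm b=\bm0$ and iterate over the primes dividing a square-free $m$. This yields
\[
\sum_{\substack{\bm b\bmod m^2\\ p\mid m\Rightarrow p^2\nmid\bm b}}|\widehat f(\bm\alpha+\bm b/m^2)|^2\ge|\widehat f(\bm\alpha)|^2\prod_{p\mid m}\frac{w_p}{1-w_p}.
\]

Let $m\le P^{1/10}$ run over square-free integers coprime to $W$. Fractions $\bm a/q+\bm b/m^2$ with different $(m,\bm b)$ are distinct, and hence at least $P^{-3/5}$ apart. So the translates $\cE+\bm b/m^2$ are disjoint. We integrate over $\cE$, sum over $m$ and use Parseval's identity. It remains to note that
\[
\sum_m\prod_{p\mid m}\frac{w_p}{1-w_p}\ge\prod_{p\mid W}(1-w_p)\sum_{m\le P^{1/10}}\mu^2(m)\prod_{p\mid m}\frac{w_p}{1-w_p}\gg\frac{(\log P)^\Delta}{\lambda_W},
\]
by \cite[Th.~1.1]{IK}.
\end{proof}

For $Q\in V(\R)$ put $Q^{(P)}=(P^{-d_{ij}}Q_{ij})_{i,j}$. A box is a product of $R$ bounded intervals of positive length.

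\begin{cor}\label{upper}
Let $\mathcal B\subset V(\R)$ be a box and let $P$ be large in terms of $\mathcal B$. For $W\le P^{1/10}$ and $Q_0\in V(\Z)$,
\[
\#\{Q\in\cS\cap V(\Z):Q^{(P)}\in\mathcal B,\ Q\equiv Q_0\bmod W\}\ll\vol(\mathcal B)\frac{\lambda_W}{W^R}\frac{P^{\cD}}{(\log P)^\Delta},
\]
with an absolute implied constant.
\end{cor}
\begin{proof}
Let $f$ be the indicator function of this set and $A$ its cardinality. Let $L_{ij}$ be the side lengths of the dilated box. On
\[
\cE=\bigcup_{\bm a\bmod W}\{\bm\alpha:|\alpha_{ij}-a_{ij}/W|\le1/(100L_{ij})\}
\]
we have $|\widehat f|\ge A/2$. Lemma~\ref{sieve} gives $A^2W^R\prod L_{ij}^{-1}\ll A\lambda_W(\log P)^{-\Delta}$.
\end{proof}

\section{Proportion of plane conics with a rational point and coefficients in arithmetic progression}\label{sec4}

Put $\kappa=2\prod_{i\in T}(\pi e_i)^{-1/2}$.

\begin{tho}\label{equi}
Let $E$ and $d_1,d_2,d_3$ be as in the introduction. Fix a box $\mathcal B\subset V(\R)$, an integer $W\ge1$ and $Q_0\in V(\Z)$. As $P\to+\infty$,
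\[
\frac{(\log P)^\Delta}{P^{\cD}}\,\#\{Q\in\cS\cap V(\Z):Q^{(P)}\in\mathcal B,\ Q\equiv Q_0\bmod W\}\longrightarrow\kappa\int_{\mathcal B}\vartheta_\infty\;\prod_p\lambda_p\int_{Q_0+WV(\Z_p)}\vartheta_p .
\]
\end{tho}

In type IV with $d_i=1$ we have $\kappa=2/\sqrt{3\pi}$, in agreement with the density in \cite[Rem.~1.4]{GGSW}. In type I, for boxes with comparable sides, see \cite[Th.~4.2]{DS}.

Consider the Radon measures on $V(\Ad)$ given by
\[
\nu_P=\frac{(\log P)^\Delta}{P^{\cD}}\sum_{Q\in\cS}\delta_{(Q^{(P)},(Q)_p)},\qquad \nl=\vartheta_\infty\,\mathrm dQ_\infty\otimes\bigotimes_p\lambda_p\vartheta_p\,\mathrm dQ_p .
\]
The second is invariant under $U(\Ad)$. We must show that $\nu_P\to\kappa\nl$ vaguely on $V(\R)\times V(\widehat\Z)$. This section studies the possible limits, and the next one identifies them.

For a finite set $S$ of primes, put $\Q_S=\R\times\prod_{p\in S}\Q_p$. Given a measure $\nu$ on $V(\Ad)$, we write $\nu^S$ for the projection to $V(\Q_S)$ of its restriction to $V(\Q_S)\times\prod_{p\notin S}V(\Z_p)$.

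\paragraph{Step 1: absolute continuity.}

\begin{lemme}\label{ac}
Every sequence $P\to\infty$ has a subsequence along which $\nu_P$ converges vaguely. Every limit has the form $\nu=f\nl$ with $f$ bounded.
\end{lemme}
\begin{proof}
Let $M$ and $W$ be products of primes of $S$, and put $\mathcal A=\mathcal B\times M^{-1}(Q_0+W\prod_{p\in S}V(\Z_p))$. Corollary~\ref{upper}, applied to $MQ$, gives
\[
\limsup_{P\to\infty}\nu_P^S(\mathcal A)\le C\vol(\mathcal A)\prod_{p\in S}\lambda_p
\]
with $C$ absolute. So the $\nu_P$ are locally bounded, and convergent subsequences exist. For a limit $\nu$, the measure $\nu^S$ has density at most $C\prod_{p\in S}\lambda_p$.

Anisotropy is an open condition, so $\nu^S$ vanishes wherever $\vartheta_\infty\prod_{p\in S}\vartheta_p=0$. By \eqref{dens}, $\nu^S\le C'\nl^S$ with $C'$ independent of $S$. Hence $\nu\le C'\nl$.
\end{proof}

From now on we fix such a subsequence and its limit $\nu=f\nl$.

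\paragraph{Step 2: invariance under $U(\Q)$.}
Let $ij\in E$, and let $u_{ij}(x)$ be the elementary matrix with entry $x$ in position $ij$. For $x'\in\Q$, the matrix $u_{ij}(x')$ permutes $\cS$. Hence $\nu_P$ is invariant under $u_{ij}(y)$, where $y$ is the ad\`ele with real component $x'P^{(d_i-d_j)/2}$ and all finite components equal to $x'$.

Fix $x\in\Q$. If $d_i=d_j$, take $x'=x$, so that $y=x$. If $d_i<d_j$, choose $x'=x+\ell\,M!$. Here $M\to\infty$ slowly with $P$, and the integer $\ell$ is chosen so that $x'P^{(d_i-d_j)/2}\to x$. Then $y\to x$ in $\Ad$.

In both cases the local boundedness of $\nu_P$ shows that $\nu$ is invariant under $u_{ij}(x)$. These matrices generate $U(\Q)$. We may therefore modify $f$ on a null set so that it is a bounded Borel function which is everywhere $U(\Q)$-invariant.

\paragraph{Step 3: invariance under $U(\Ad)$.}

\begin{prop}\label{flip}
The measure $\nu$ is invariant under $U(\Ad)$.
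\end{prop}
\begin{proof}
There is nothing to prove in type I. Otherwise we use the following subgroups $A\simeq\mathbb G_a^k$ of $U$. Each comes with a submatrix $G$ of $Q$, a rational map $\xi:V\dashrightarrow A$ and an involution $\iota$ of $V$.
\begin{enumerate}
\item[(a)] In types II and IV, $A$ consists of the elements whose off-diagonal entries lie in the first row. We take $G=(Q_{11})$ and $\xi(Q)=(Q_{1j}/Q_{11})_{1j\in E}$, and $\iota$ is induced by $y_1\mapsto-y_1$.
\item[(b)] In types III and IV, $A$ consists of the elements whose off-diagonal entries lie in the third column. We take $G=G_3$ and $\xi(Q)=G_3^{-1}\bm q_3$, and $\iota$ is induced by $y_3\mapsto-y_3$.
\end{enumerate}
These subgroups generate $U$, so it suffices to prove invariance under each $A(\Ad)$. Multiplying out the matrices gives, in both cases,
\begin{equation}\label{reflection}
\xi(\iota Q)=-\xi(Q),\qquad \iota Q=Q\cdot(-2\xi(Q)).
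\end{equation}

Let $\psi=\prod_v\psi_v$ be the standard character of $\Ad/\Q$. For $\bm r\in\Q^k$ define
\[
f_{\bm r}(Q)=\int_{\Ad^k/\Q^k}f(Q\cdot\bm x)\overline{\psi(\bm r\cdot\bm x)}\,\mathrm d\bm x .
\]
Then $f_{\bm r}(Q\cdot\bm x)=\psi(\bm r\cdot\bm x)f_{\bm r}(Q)$ for all $Q$ and $\bm x$. We shall show that $f_{\bm r}=0$ almost everywhere when $\bm r\ne\bm0$. Fubini's theorem then gives $f=f_{\bm0}$ almost everywhere, as required.

Fix $\bm r\neq\bm0$. For large $p$ let
\[
\cE_p=\{Q\in V(\Z_p):p\nmid\det Q,\ v_p(\det G)=1,\ |\psi_p(2\bm r\cdot\xi(Q))-1|\ge1\}.
\]
This set is stable under $\iota$ and consists of isotropic forms. We claim that $\vol(\cE_p)\gg1/p$.

Indeed, $(\det G)\,\bm r\cdot\xi(Q)$ is a linear form in the entries negated by $\iota$. Its coefficient vector is $\bm r$ in case (a) and $\adj(G)\bm r$ in case (b). The $G$ with $v_p(\det G)=1$ for which this vector is non-zero modulo $p$ have measure $\gg1/p$. For each such $G$, the value $\psi_p(2\bm r\cdot\xi(Q))$ is uniformly distributed over the $p$-th roots of unity. At least half of these are at distance $\ge1$ from $1$. Finally, the $Q$ for which $p$ divides both $\det G$ and $\det Q$ have measure $O(p^{-2})$, because these two polynomials are coprime. This proves the claim.

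Let $X=X_S\times\prod_{p\notin S}V(\Z_p)$, where $X_S\subset V(\Q_S)$ is compact and $\nl(X)>0$. Normalise $\nl$ to a probability measure on $X$. The events $\{Q_p\in\cE_p\}$ are then independent, and their probabilities have divergent sum.

Given $\varepsilon>0$, choose a bounded function $g$ depending on finitely many places with $\int_X|f_{\bm r}-g|<\varepsilon$. Let $p_0$ be large, and for $p>p_0$ let $\iota_p$ act as $\iota$ on the component $Q_p$ alone. This map preserves both the measure and $g$. If $Q_p\in\cE_p$, then \eqref{reflection} gives
\[
|f_{\bm r}(Q)|\le|f_{\bm r}(\iota_pQ)-f_{\bm r}(Q)|\le|(f_{\bm r}-g)(\iota_pQ)|+|(f_{\bm r}-g)(Q)| .
\]
Integrate, and sum over $p_0<p\le y$. With $Y=\sum_{p_0<p\le y}\mathbf 1(Q_p\in\cE_p)$ and $L=\int_XY$, we obtain
\[
\int_X|f_{\bm r}|\,\frac YL\le2\int_X|f_{\bm r}-g|\,\frac YL .
\]
By independence, $Y/L$ has variance at most $1/L$, which tends to $0$ as $y\to\infty$. Hence $\int_X|f_{\bm r}|\le2\varepsilon$. As $\varepsilon$ and $X$ are arbitrary, $f_{\bm r}=0$ almost everywhere.
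\end{proof}

\section{Computing the constant}\label{sec5}

For $z\ge2$, let $\nu_{P,z}$ be the part of $\nu_P$ that comes from the $Q\in V(\Z)$ such that $p^2\nmid t_1t_2t_3$ for all $p>z$.

\paragraph{Removing large square factors.}

\begin{lemme}\label{tail}
If $K\subset V^\circ(\R)$ is compact, then $\limsup_{P\to\infty}(\nu_P-\nu_{P,z})(K\times V(\widehat\Z))\ll_K1/z$.
\end{lemme}
\begin{proof}
For $z<p\le P^{1/20}$, the condition $p^2\mid t_1t_2t_3$ places $Q$ in $O(p^{2R-2})$ classes modulo $p^2$. By Corollary~\ref{upper}, these primes contribute $\ll\sum_{p>z}p^{-2}$.

The larger primes are covered by the case $j=3$ of the following claim. For each $c>0$ there is $\delta>0$ such that
\[
\#\{Q\in V(\Z):Q^{(P)}\in K,\ \pw(t_1\cdots t_j)>P^c\}\ll P^{\cD-\delta}.
\]
We argue by induction on $j$, the case $j=0$ being trivial. Put $A=t_1\cdots t_{j-1}$. By the induction hypothesis we may assume that $\pw(A)\le P^{c/16}$. Fix all entries of $Q$ other than $\bm q_j$ and $Q_{jj}$. This fixes $A$ and $G_j$.

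We have $\pw(At_j)\le\pw(A)\pw(t_j)\gcd(A,t_j)^2$. So one of $\pw(t_j)$ and $\gcd(A,t_j)$ exceeds $P^{c/4}$. Since $0<|t_j|\ll P^{e_j}$, this leaves $O(P^{e_j-c/8})$ values of $t_j$.

Given $t_j$, the class of $\bm q_j$ in $\Z^{E_j}/G_j\Z^{E_j}$ satisfies
\[
\bm q_j^{\mathsf T}\adj(G_j)\bm q_j\equiv-t_j\pmod{\det G_j}.
\]
If $v_p(\det G_j)=1$, the $p$-part of this group has order $p$, and the quadratic form on it is non-zero, so there are at most two solutions in the $p$-part. At the other primes we use the order of the $p$-part as a trivial bound. The number of classes is therefore at most $2^{\omega(A)}\pw(A)\ll P^{c/16+\varepsilon}$.

Since $Q^{(P)}\in K$, the $i$-th coordinate of $G_j^{-1}\bm q_j$ is $O(P^{(d_j-d_i)/2})$. By \eqref{degrees}, each class contains $O(\prod_{i\in E_j}P^{(d_j-d_i)/2})$ admissible vectors. Then $Q_{jj}$ is determined by \eqref{column}. Finally,
\begin{equation}\label{exponents}
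e_j+\sum_{i\in E_j}\frac{d_j-d_i}2=d_j+\sum_{i\in E_j}d_{ij}.
\end{equation}
So we have saved $P^{c/16-\varepsilon}$ over the trivial count for column $j$.
\end{proof}

\paragraph{The character sum.}
Let $J=J_1\times J_2\times J_3$, where the $J_i\subset\R\smallsetminus\{0\}$ are compact intervals of positive length. For a compact open set $\Omega\subset\widehat\Z^3$, define
\[
\cT(J,\Omega)=\{(Q_\infty,Q_f)\in V(\R)\times V(\widehat\Z):\bm t(Q_\infty)\in J,\ u(Q_\infty)\in[0,1)^E,\ \bm t(Q_f)\in\Omega\}.
\]

Let $W$ be a multiple of $8$ whose prime factors are exactly the primes $p\le z$. A \emph{cell} is a set
\[
\Omega=\{\bm t\in\widehat\Z^3:t_i\in s_i(r_i+W\Z_p)\text{ for all } p\le z\text{ and all } i\}.
\]
Here $r_i$ is coprime to $W$, and $s_i$ is an integer with the sign of $J_i$ and with no prime factor above $z$. For $p\le z$, both $\rho_p$ and $h_p$ are constant on a cell. Put
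\[
\Pi'_z=\prod_{p>z}\Big(1-\frac1p\Big)^{3-\Delta}\Big(1+\frac{3-\Delta}p\Big),
\]
which tends to $1$ as $z\to\infty$.

\begin{lemme}\label{char}
For every cell $\Omega$, we have $\displaystyle\lim_{P\to\infty}\nu_{P,z}(\cT(J,\Omega))=\kappa\,\frac{\Pi_z'}{\Pi_z}\,\nl(\cT(J,\Omega))$.
\end{lemme}

We use two estimates of Friedlander and Iwaniec \cite[Lemmas~1 and~2]{FI}. If $|a_k|,|b_l|\le1$ and $K,L\ge2$, then
\begin{equation}\label{bilinear}
\sum_{k\le K}\sum_{l\le L}a_kb_l\,\mu^2(2kl)\Big(\frac lk\Big)\ll(KL^{5/6}+K^{5/6}L)(\log KL)^2 .
\end{equation}
If $\chi$ is a non-principal character modulo $q$, $\theta\in\{1/2,1\}$, $x\ge2$ and $C>0$, then
\begin{equation}\label{sw}
\sum_{\substack{m\le x\\\gcd(m,g)=1}}\mu^2(m)\theta^{\omega(m)}\chi(m)\ll_C\tau(g)\,q\,\frac x{(\log x)^C}.
\end{equation}
The case $\theta=1$ of \eqref{sw} is elementary, by M\"obius inversion.

\begin{proof}[Proof of Lemma~\ref{char}]
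We may assume that $h_\infty=1$ on $J$ and that $h_p=1$ on $\Omega$ for all $p\le z$, since otherwise both sides vanish. Let $\rho_\Omega$ be the value of $\prod_{p\le z}\rho_p$ on $\Omega$. By \eqref{jac} and \eqref{push},
\begin{equation}\label{locvol}
\nl(\cT(J,\Omega))=\Pi_z\,\rho_\Omega\,\frac{\lambda_W\vol(J)}{W^3|s_1s_2s_3|}.
\end{equation}

The condition $u(Q^{(P)})\in[0,1)^E$ says that $0\le u_{ij}(Q)<P^{(d_j-d_i)/2}$ for $ij\in E$. Each of these bounds is either exactly $1$ or tends to infinity. By \eqref{exponents}, every $U(\Z)$-orbit therefore has $(1+o(1))P^{\cD-e_1-e_2-e_3}$ elements satisfying the condition, uniformly in the orbit. Write $t_i=s_im_i$. The Hasse--Minkowski theorem and Lemma~\ref{local} give
\begin{equation}\label{toSigma}
\nu_{P,z}(\cT(J,\Omega))=(1+o(1))\frac{(\log P)^\Delta}{P^{e_1+e_2+e_3}}\,\rho_\Omega\,\Sigma,
\end{equation}
where
\[
\Sigma=\sum_{\substack{s_im_i\in P^{e_i}J_i\\ m_i\equiv r_i\bmod W}}\mu^2(m_1m_2m_3)\prod_{i=1}^3\theta_i^{\omega(m_i)}\sum_{k_il_i=m_i}\Big(\frac{-\prod_{j\sim i}s_jk_jl_j}{k_i}\Big).
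\]

\emph{Main terms.} Let $\Sigma_0$ be the contribution of $\bm k=(1,1,1)$. When $\bm l=(1,1,1)$, the product of the symbols is $\prod_{p>z}h_p(\bm t)$, which equals $1$ by Hilbert reciprocity. So these terms also contribute $\Sigma_0$.

To evaluate $\Sigma_0$, detect the congruences by characters modulo $W$. By \eqref{sw}, only the principal characters matter. Let $\tau_\theta$ denote the coefficients of $\zeta^\theta$. The remaining summand is the Dirichlet convolution of $\prod_i\tau_{\theta_i}(m_i)$ with a function whose Dirichlet series converges absolutely when all three real parts exceed $1/2$. The value of this series at $(1,1,1)$ is $\Pi_z'\prod_{p\le z}(1-1/p)^{3-\Delta}$. Now $\sum_{m\le x}\tau_\theta(m)\sim x(\log x)^{\theta-1}/\Gamma(\theta)$ by the Selberg--Delange method \cite[Ch.~II.5]{Ten}. As in \cite[Lemma~3.1]{DS}, it follows that
\begin{equation}\label{Sigma0}
\Sigma_0\sim\frac{\Pi'_z}{\varphi(W)^3}\prod_{p\le z}\Big(1-\frac1p\Big)^{3-\Delta}\prod_{i=1}^3\frac{|J_i|P^{e_i}(e_i\log P)^{\theta_i-1}}{|s_i|\,\Gamma(\theta_i)}
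=\frac\kappa2\,\Pi_z'\,\frac{\lambda_W\vol(J)}{W^3|s_1s_2s_3|}\,\frac{P^{e_1+e_2+e_3}}{(\log P)^\Delta}.
\end{equation}

\emph{Remaining terms.} Split the six variables $k_i,l_i$ into classes modulo $W$. By quadratic reciprocity, the product of the symbols is then a constant times $\prod_i\prod_{j\sim i}\big(\frac{l_j}{k_i}\big)$. We call $k_i$ and $l_j$ \emph{linked} if $i\sim j$. Put $Y=(\log P)^{48}$, and split each variable further according to the ranges
\[
\{1\},\qquad(1,Y],\qquad(Y,P^{1/3}],\qquad(P^{1/3},\infty).
\]
Call a variable \emph{large} if it lies in the last range. For each $i$, one of $k_i,l_i$ is large, since $k_il_i\gg P$.

In each remaining piece, some large variable is linked to a variable greater than $1$. Suppose not, and say that $k_2$ is large. Since $2\sim1$ and $2\sim3$, we get $l_1=l_3=1$. Then $k_1$ is large, so $l_2=1$, and $\bm l=(1,1,1)$. If $l_2$ is large, we get $\bm k=(1,1,1)$ in the same way. Both cases have been removed. Fix such a large variable.

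If a variable linked to it exceeds $Y$, fix the other four. The two free variables have different indices, so their ranges are independent of each other. By \eqref{bilinear}, and after summing over the other four, the piece is $\ll P^{e_1+e_2+e_3}Y^{-1/6}(\log P)^5$.

Otherwise, the product $L$ of the variables linked to it satisfies $1<L\le Y^2$. It is square-free and coprime to $W$. Sum first over the large variable, detecting its class by characters modulo $W$. Only non-principal characters modulo $WL$ occur, and \eqref{sw} saves an arbitrary power of $\log P$. Summing over the other five variables, with the factor $\tau(g)$, loses only a fixed power.

Thus $\Sigma=2\Sigma_0+O(P^{e_1+e_2+e_3}(\log P)^{-3})$. The lemma follows from \eqref{locvol}, \eqref{toSigma} and \eqref{Sigma0}.
\end{proof}

\paragraph{End of the proof of Theorem~\ref{equi}.}
Let $\Omega_0\subset\widehat\Z^3$ be a residue class modulo $W_0$. Take $z\ge W_0$ and choose $W$ divisible by $W_0$. Up to a set where some $t_i$ vanishes at a prime $p\le z$, the class $\Omega_0$ is a countable disjoint union of cells $\Omega$.

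By Lemma~\ref{ac}, that exceptional set and the boundary of each $\cT(J,\Omega)$ are $\nu$-null. So $\nu_P(\cT(J,\Omega))\to\nu(\cT(J,\Omega))$ along our subsequence. Apply Lemmas~\ref{tail} and~\ref{char} to finitely many cells, and then let these exhaust $\Omega_0$. We obtain
\[
\nu(\cT(J,\Omega_0))=\kappa\,\frac{\Pi'_z}{\Pi_z}\,\nl(\cT(J,\Omega_0))+O_J(1/z).
\]
Letting $z\to\infty$ shows that $\nu$ and $\kappa\nl$ agree on every $\cT(J,\Omega_0)$.

Now fix a finite set $S$ of primes. By Lemma~\ref{ac} and Proposition~\ref{flip}, the signed measure $\nu^S-\kappa\nl^S$ has a bounded $U(\Q_S)$-invariant density. In the coordinates $(\bm t,u)$, this density is a function $g(\bm t)$. By \eqref{jac} and \eqref{push}, we have just shown that $g\prod_{p\in S}\rho_p$ has integral zero over the product of any $J$ with any residue class in $\prod_{p\in S}\Z_p^3$. So this function vanishes almost everywhere.

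By \eqref{push} again, $g(\bm t(Q))=0$ for almost all $Q\in V(\R)\times\prod_{p\in S}V(\Z_p)$. As $S$ is arbitrary, $\nu=\kappa\nl$ on $V(\R)\times V(\widehat\Z)$. This holds for every subsequential limit, and Theorem~\ref{equi} follows.\qed

\section{Proof of Theorem~\ref{main}}\label{sec6}

For $\bm\alpha\in\TT^R$, $\bm a\in(\Z/q\Z)^R$ and $\bm\gamma\in\R^R$, put
\[
S(\bm\alpha)=\sum_{|\bm x|\le P}\ee(\bm\alpha\cdot\bm F(\bm x)),\quad
S_{\bm a,q}=\frac1{q^N}\sum_{\bm x\bmod q}\ee\Big(\frac{\bm a\cdot\bm F(\bm x)}q\Big),\quad
I(\bm\gamma)=\int_{[-1,1]^N}\ee(\bm\gamma\cdot\bm F(\bm x))\,\mathrm d\bm x .
\]
From now on, sums over $\bm a$ are restricted by $\gcd(\bm a,q)=1$. Let $\varpi=1/(2R+4)\le1/10$. For $1\le Z\le P^\varpi$, let $\mathfrak M(Z)$ be the set of $\bm\alpha$ with
\[
\alpha_{ij}=\frac{a_{ij}}q+P^{-d_{ij}}\gamma_{ij},\qquad q\le Z,\quad|\bm\gamma|\le Z,
\]
and let $\mathfrak m(Z)$ be its complement. On $\mathfrak M(Z)$, splitting into classes modulo $q$ gives
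\begin{equation}\label{approx}
S(\bm\alpha)=P^N\big(S_{\bm a,q}I(\bm\gamma)+O(Z^2/P)\big).
\end{equation}
The arcs are disjoint and have total measure $O(Z^{2R+1}P^{-\cD})$. Hence
\begin{equation}\label{major}
\int_{\mathfrak M(Z)}|S|^2=P^{2N-\cD}\big(\mathfrak S(Z)\mathfrak J(Z)+O(P^{-\varpi})\big),
\end{equation}
where $\mathfrak S(Z)=\sum_{q\le Z}\sum_{\bm a}|S_{\bm a,q}|^2$ and $\mathfrak J(Z)=\int_{|\bm\gamma|\le Z}|I(\bm\gamma)|^2\,\mathrm d\bm\gamma$.

\paragraph{A mean square estimate.}

\begin{prop}\label{ms}
Under the hypotheses of Theorem~\ref{main}, $\mathfrak S(\infty)$ and $\mathfrak J(\infty)$ are finite. There is $\delta>0$ such that $\mathfrak S(\infty)-\mathfrak S(Z)\ll Z^{-\delta}$ and
\[
\int_{\mathfrak m(Z)}|S(\bm\alpha)|^2\,\mathrm d\bm\alpha\ll P^{2N-\cD}Z^{-\delta}\qquad(1\le Z\le P^\varpi).
\]
\end{prop}
\begin{proof}
Both $\mathfrak S$ and $\mathfrak J$ are positive and non-decreasing. In view of \eqref{major}, it suffices to find a constant $c$ such that
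\begin{equation}\label{two}
\mathfrak S(Z)\mathfrak J(Z)=c+O(Z^{-\delta}),\qquad\int_{\TT^R}|S|^2=P^{2N-\cD}(c+O(P^{-\delta})).
\end{equation}

\emph{Case (ii).} The integral in \eqref{two} counts the solutions of $\bm F(\bm x)-\bm F(\bm x')=\bm0$. This system has $2N$ variables, and $\mathfrak S(Z)$ and $\mathfrak J(Z)$ are its truncated singular series and singular integral. If the Jacobian matrix of its forms of some degree drops rank at $(\bm x,\bm x')$, then both $\bm x$ and $\bm x'$ lie in the locus defining $\sigma$. So each such locus has dimension at most $2\sigma$.

Browning and Heath-Brown \cite[Cor.~1.3 and \S8]{BHB} prove the asymptotic formula, and the convergence of the singular series and integral, with power savings. This is \eqref{two}. Their condition is that the number of variables exceeds the dimension of each of these loci by more than
\[
n_0=\max_k\Big(\cD_k(2^{k-1}+u_{k+1})+u_{k+1}+\sum_{j>k}u_jr_j\Big).
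\]
Here $r_j$ is the number of forms of degree $j$, $\cD_k=\sum_{j\le k}jr_j$ and $u_j=\sum_{i\ge j}2^{i-1}(i-1)r_i$. The index $k$ runs over $0$ and the degrees that occur. With $r=\sum_{j>k}r_j$, the $k$-th term is at most
\[
2^{d-1}(\cD_k+1+r)(\cD-\cD_k-r+1)\le2^{d-3}(\cD+2)^2<2(N-\sigma).
\]
So their condition holds.

\emph{Case (i).} Here $\cD=Rd$. It is enough to prove
\begin{equation}\label{minor}
\int_{\mathfrak m(P^{\varpi/2})}|S|^2\ll P^{2N-Rd-\delta}.
\end{equation}
Indeed, \eqref{major} and \eqref{minor} with $P^{\varpi/2}=Z$ give $\mathfrak S(Z^2)\mathfrak J(Z^2)-\mathfrak S(Z)\mathfrak J(Z)\ll Z^{-\delta}$. Summing over $Z,Z^2,Z^4,\dots$ gives the first part of \eqref{two}. The second part then follows from \eqref{major} and \eqref{minor}.

Suppose that $d=1$. Choose $R$ variables whose coefficient matrix $M$ is invertible, and put $\bm\phi=M^{\mathsf T}\bm\alpha$. Then $S(\bm\alpha)\ll P^{N-R}\prod_j\min(P,\|\phi_j\|^{-1})$. The map $\bm\alpha\mapsto\bm\phi$ preserves the measure on $\TT^R$, and $\max_j\|\phi_j\|\gg P^{\varpi/2-1}$ on $\mathfrak m(P^{\varpi/2})$. This gives \eqref{minor}.

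Now let $d\ge2$, and put $K=N-\sigma$. For $\bm h=(\bm h_1,\dots,\bm h_{d-1})$, let $\Psi(\bm h)$ be the $N\times R$ matrix obtained by differentiating the Jacobian matrix of $\bm F$ in the directions $\bm h_1,\dots,\bm h_{d-1}$. Its entries are multilinear forms with integer coefficients. For all $\bm\alpha,\bm\beta$ and $1\le L\le P$, we have \cite[\S3]{RM}
\begin{equation}\label{repulsion}
\min\Big(\frac{|S(\bm\alpha)|}{P^{N+\varepsilon}},\frac{|S(\bm\alpha+\bm\beta)|}{P^{N+\varepsilon}}\Big)^{2^d}\ll\frac{\#\{|\bm h|\le L:\ \|(\Psi(\bm h)\bm\beta)_j\|<L^{d-1}P^{-d}\text{ for all }j\}}{L^{(d-1)N}}.
\end{equation}
To see this, write
\[
S(\bm\alpha+\bm\beta)\overline{S(\bm\alpha)}=\sum_{\bm z}\sum_{\bm x}\ee\big(\bm\beta\cdot\bm F(\bm x)+\bm\alpha\cdot(\bm F(\bm x)-\bm F(\bm x+\bm z))\big).
\]
The inner sum is over a box, and the part of degree $d$ of its phase is $\bm\beta\cdot\bm F$. The Weyl inequality \cite[Lemma~2.4]{Birch} involves only this part, and it gives \eqref{repulsion}.

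Choose a prime $p$ with $\frac12P^dL^{1-d}\le p\le P^dL^{1-d}$. Then $p\ge P/2$. Take $\bm\beta=\bm b/p$ with $\bm b\not\equiv\bm0\bmod p$. Every $\bm h$ counted in \eqref{repulsion} satisfies $\Psi(\bm h)\bm b\equiv\bm0\bmod p$. So it reduces to a point of the variety $\{\operatorname{rank}\Psi<R\}$ over $\mathbb F_p$.

Over $\C$ this variety is a cone, and it meets the diagonal in the locus defining $\sigma$. Its dimension is therefore at most $(d-2)N+\sigma$. The same holds over $\overline{\mathbb F}_p$ for all large $p$. Its degree is bounded and $L\le2p$, so the usual slicing argument shows that there are $O(L^{(d-2)N+\sigma})$ such $\bm h$. Hence the right side of \eqref{repulsion} is $O(L^{-K})$.

For a suitable constant $C$, the set
\[
\mathcal L(L)=\{\bm\alpha\in\TT^R:|S(\bm\alpha)|>CP^{N+\varepsilon}L^{-K/2^d}\}
\]
is thus disjoint from all its non-trivial translates by $p^{-1}\Z^R$. Its measure is at most $p^{-R}\ll(L^{d-1}P^{-d})^R$.

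By (i), there is $s\in(0,2)$ with $sK/2^d>Rd$. Decomposing $\TT^R$ according to dyadic values of $L$, we find
\[
\int_{\TT^R}|S|^s\ll P^{s(N+\varepsilon)}\Big(P^{-Rd}+\sum_{L\text{ dyadic}}L^{-Rd}(L^{d-1}P^{-d})^R\Big)\ll P^{sN-Rd+2\varepsilon}.
\]
On the other hand, $S(\bm\alpha)\ll P^{N-\delta}$ on $\mathfrak m(P^{\varpi/2})$, by \cite[Lemma~4.3]{Birch}. We apply this to the factor $|S|^{2-s}$ and take $\varepsilon$ small. This proves \eqref{minor}.
\end{proof}

\paragraph{Transfer to polynomial coefficients.}

\begin{prop}\label{affine}
Let $M(P)=\#\{\bm x\in\Z^N:|\bm x|\le P,\ \bm F(\bm x)\in\cS\}$. Then
\[
\lim_{P\to\infty}\frac{(\log P)^\Delta}{P^N}M(P)=\kappa\,c_\infty\prod_p\lambda_pc_p,
\]
and the product converges absolutely.
\end{prop}
\begin{proof}
Let $\mathcal B$ be a box containing $\bm F([-1,1]^N)$. Let $f$ be the indicator function of the set of $Q\in\cS\cap V(\Z)$ with $Q^{(P)}\in\mathcal B$. Then
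\[
M(P)=\int_{\TT^R}S(\bm\alpha)\overline{\widehat f(\bm\alpha)}\,\mathrm d\bm\alpha,\qquad\sum_Q|f(Q)|^2\ll\frac{P^\cD}{(\log P)^\Delta},
\]
the bound coming from Corollary~\ref{upper}. By Cauchy's inequality and Proposition~\ref{ms}, the set $\mathfrak m(P^\varpi)$ contributes $O(P^{N-\delta})$.

Next let $1\le Z<Z'\le\min(2Z,P^\varpi)$. We apply Lemma~\ref{sieve} with $\cE=\mathfrak M(Z')$ and $W=\prod_{p\le2Z}p$, so that $\lambda_W\ll(\log2Z)^\Delta$. Together with Proposition~\ref{ms}, this gives
\[
\int_{\mathfrak M(Z')\smallsetminus\mathfrak M(Z)}|S\widehat f|\ll\big(P^{2N-\cD}Z^{-\delta}\big)^{1/2}\Big(\frac{(\log2Z)^\Delta P^\cD}{(\log P)^{2\Delta}}\Big)^{1/2}\ll\frac{P^N}{(\log P)^\Delta}Z^{-\delta/3}.
\]
Fix $Z_0\ge1$ and sum over dyadic $Z$. The total contribution of $\mathfrak m(Z_0)$ is $O(Z_0^{-\delta/3}P^N(\log P)^{-\Delta})$ for large $P$.

On $\mathfrak M(Z_0)$, both $q$ and $\bm\gamma$ are bounded. Theorem~\ref{equi} gives
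\[
\frac{(\log P)^\Delta}{P^\cD}\widehat f(\bm\alpha)\longrightarrow\kappa\,\Theta_\infty(\bm\gamma)\Theta(\bm a/q).
\]
Here $\Theta_\infty$ is the Fourier transform of $\vartheta_\infty\mathbf1_{\mathcal B}$, and the $\Theta(\bm a/q)$ are the Fourier coefficients of the measure $\bigotimes_p\lambda_p\vartheta_p\,\mathrm dQ_p$ on $V(\widehat\Z)$. By \eqref{approx} and bounded convergence, the contribution of $\mathfrak M(Z_0)$, divided by $P^N(\log P)^{-\Delta}$, tends to
\begin{equation}\label{trunc}
\kappa\int_{|\bm\gamma|\le Z_0}I(\bm\gamma)\overline{\Theta_\infty(\bm\gamma)}\,\mathrm d\bm\gamma\ \sum_{q\le Z_0}\sum_{\bm a}S_{\bm a,q}\overline{\Theta(\bm a/q)}.
\end{equation}

It remains to let $Z_0\to\infty$. The function $I\in L^2(\R^R)$ is the Fourier transform of the image under $\bm F$ of Lebesgue measure on $[-1,1]^N$. By Plancherel's theorem, the integral in \eqref{trunc} tends to $c_\infty$.

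For the series, consider those $q$ with no prime factor above $z$. The $S_{\bm a,q}$ and the $\Theta(\bm a/q)$ are then Fourier coefficients on the group $\prod_{p\le z}V(\Z_p)$. The first belong to the image of Haar measure under $\bm F$, and the second to the function $\Pi_z\prod_{p\le z}\lambda_p\vartheta_p$. Both sequences are square-summable. Parseval's identity gives
\[
\sum_{q\le z}\sum_{\bm a}|\Theta(\bm a/q)|^2\ll\prod_{p\le z}\lambda_p\ll(\log z)^\Delta,\qquad
\sum_{p\mid q\Rightarrow p\le z}\ \sum_{\bm a}S_{\bm a,q}\overline{\Theta(\bm a/q)}=\Pi_z\prod_{p\le z}\lambda_pc_p .
\]
We combine the first estimate with $\mathfrak S(\infty)-\mathfrak S(Z)\ll Z^{-\delta}$, using Cauchy's inequality on dyadic ranges of $q$. This shows that the series in \eqref{trunc} converges absolutely. By the second identity, its sum is $\prod_p\lambda_pc_p$.

Finally, the $q$-th term of the series, divided by the first term, is multiplicative in $q$. The Euler factor at $p$ is $c_p/\int_{V(\Z_p)}\vartheta_p$. With \eqref{dens}, this gives $\sum_p|\lambda_pc_p-1|<\infty$.
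\end{proof}

\paragraph{End of the proof of Theorem~\ref{main}.}
Put $P=B^{1/(n+1)}$. The points with $\det\bm F(\bm x)=0$ contribute $O(P^n)$. By \eqref{degrees}, the condition $\bm F(\bm x)\in\cS$ is unchanged when $\bm x$ is scaled. So
\[
\mathcal N(\bm F,B)=\frac12\sum_{\ell\le P}\mu(\ell)M(P/\ell)+O(P^n).
\]
The terms with $\ell>\log P$ contribute $O(P^{n+1}(\log P)^{-n})$. This is negligible, since $n\ge2>\Delta$. For the other terms, Proposition~\ref{affine} yields
\[
\mathcal N(\bm F,B)=\Big(\frac{\kappa\,c_\infty(n+1)^\Delta}{2\zeta(n+1)}\prod_p\lambda_pc_p+o(1)\Big)\frac B{(\log B)^\Delta}.
\]
This constant is $c(\bm F)$, and it is the conjectured one by Proposition~\ref{constant}.

Isotropy over $\Q_v$ is an open condition on non-degenerate forms. So if one smooth conic of the family has a rational point, then $c_\infty$ and all the $c_p$ are positive. Absolute convergence of the product then gives $c(\bm F)>0$.\qed

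\begin{thebibliography}{99}

\bibitem{Birch} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem{BD} E. Bombieri and H. Davenport, \emph{On the large sieve method}, in Number Theory and Analysis (Papers in Honor of Edmund Landau), Plenum, 1969, 9--22.

\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, \emph{Forms in many variables and differing degrees}, J. Eur. Math. Soc. \textbf{19} (2017), 357--394.

\bibitem{DS} M. Da Silva, \emph{Solubility of a family of conics with polynomial coefficients in many variables}, arXiv preprint, November 2025.

\bibitem{DLS} K. Destagnol, J. Lyczak and E. Sofos, \emph{Local solubility in generalised Ch\^atelet varieties}, arXiv:2504.11388.

\bibitem{DeS} K. Destagnol and E. Sofos, \emph{Rational points and prime values of polynomials in moderately many variables}, Bull. Sci. Math. \textbf{156} (2019), 102794.

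\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Ternary quadratic forms with rational zeros}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 97--113.

\bibitem{GGSW} A. Gamburd, A. Ghosh, P. Sarnak and J. P. Whang, \emph{On indefinite integral ternary quadratic forms}, arXiv:2603.05849.

\bibitem{Guo} C. R. Guo, \emph{On solvability of ternary quadratic forms}, Proc. London Math. Soc. \textbf{70} (1995), 241--263.

\bibitem{HB} D. R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem, II}, Invent. Math. \textbf{118} (1994), 331--370.

\bibitem{Hoo64} C. Hooley, \emph{On the distribution of the roots of polynomial congruences}, Mathematika \textbf{11} (1964), 39--49.

\bibitem{Hoo93} C. Hooley, \emph{On ternary quadratic forms that represent zero}, Glasgow Math. J. \textbf{35} (1993), 13--23.

\bibitem{Hoo07} C. Hooley, \emph{On ternary quadratic forms that represent zero, II}, J. reine angew. Math. \textbf{602} (2007), 179--225.

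\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Katai} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. \textbf{47} (1986), 223--225.

\bibitem{Kato} K. Kato, \emph{A Hasse principle for two dimensional global fields}, J. reine angew. Math. \textbf{366} (1986), 142--183.

\bibitem{KS} E. Kowalski and K. Soundararajan, \emph{Equidistribution from the Chinese Remainder Theorem}, Adv. Math. \textbf{385} (2021), 107776.

\bibitem{LRS} D. Loughran, N. Rome and E. Sofos, \emph{The leading constant for rational points in families}, arXiv:2210.13559.

\bibitem{LS} D. Loughran and A. Smeets, \emph{Fibrations with few rational points}, Geom. Funct. Anal. \textbf{26} (2016), 1449--1482.

\bibitem{Mon} H. L. Montgomery, \emph{A note on the large sieve}, J. London Math. Soc. \textbf{43} (1968), 93--98.

\bibitem{RM} S. L. Rydin Myerson, \emph{Quadratic forms and systems of forms in many variables}, Invent. Math. \textbf{213} (2018), 205--235.

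\bibitem{Serre} J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de $\mathrm{Br}_2(\mathbf Q(T_1,\dots,T_n))$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 397--402.

\bibitem{Sofos} E. Sofos, \emph{Serre's problem on statistics of Brauer symbols}, arXiv:2609.13142.

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
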